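\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Heights of letters and the minimal complexity of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Chen bounds the complexity of a surface in an HNN extension from below by the number of times its boundary runs over a given word of exponent sum one. We give a short direct proof. The exponents of the word determine a height for each of its letters, and the bound follows by comparing heights across the arcs that cut the surface into pieces. No cost function or change of splitting is needed, and the hypotheses are used only on the letters of the word.
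\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}
A relation in a one-relator quotient $H/\ncl{w}$ is recorded by a planar surface, all but one of whose boundary components represent $w^{\pm1}$. One can therefore show that a subgroup survives in the quotient by showing that such surfaces would have to be more complicated than they are.

The best known problem of this kind is the Kervaire conjecture, that $(A\star\Z)/\ncl{w}$ is nontrivial whenever $A$ is. Klyachko \cite{Kly} proved it for torsion-free $A$; see also \cite{CG,FR}. A recent preprint of OpenAI \cite{OAI} treats arbitrary $A$ by means of unitary operators. Chen \cite{Chen} showed that Klyachko's theorem is the planar case of an inequality that holds in every genus, allows torsion, and extends to HNN extensions. This inequality is the subject of the present paper.

\subsection{Statement of results}
Let $H=A\star_C$ be an HNN extension with stable letter $t$ and associated subgroups $C_+,C_-\le A$. Let $p:H\to\Z$ be the exponent sum of $t$. The other terms below are defined in Section \ref{sec: adm}. Throughout, $2\le n\le\infty$ and $1/\infty=0$.

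\begin{theoremA}[{Chen \cite[Theorem 6.1]{Chen}}]\label{thmA: main}
Suppose that $(A,C_+)$ and $(A,C_-)$ are $n$-RF. Let $w\in H$ satisfy $p(w)=\pm1$, and assume that no conjugate of $w$ has the form $at^{\pm1}$ with $a\in A$. If $S$ is a boundary-incompressible $w$-admissible surface, then
\begin{equation}\label{eqn: main}
-\chi(S)\ge\Big(1-\frac1n\Big)\deg(S).
\end{equation}
\end{theoremA}

What we prove is somewhat stronger. Theorem \ref{thm: letters} asks for the $n$-RF condition on just two letters of $w$, and for at most the weaker $n$-RTF condition on the others. It contains the technical theorem \cite[Theorem 5.3]{Chen}, which concerns words of a special shape, and the strengthening sketched in \cite[Remark 6.12]{Chen}.

\subsection{The method}
Cut $S$ along the arcs that pair up the letters $t^{\pm1}$ on its boundary. Then $-\chi(S)$ is at least the number of arcs minus the number of resulting disks. For $w=a_1t^{e_1}\cdots a_kt^{e_k}$ with $p(w)=1$, we give the letter $a_i$ the height
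\[
\lambda_i=i-k(e_1+\dots+e_{i-1}),
\]
and each $t^{e_i}$ the average height of its two neighbors. Every arc then has a high end and a low end, and we count arcs by their high ends.

The idea is easiest to see when $C$ is trivial and $A$ is torsion-free. Around each disk some letter lies between two high ends. Otherwise the heights would be monotone around the disk, hence constant, and a power of a single letter would be trivial. Along each copy of $w$ some letter leads from a low end to a high end, because $w$ passes from its lowest $t^{\pm1}$ to its highest. Thus there are at least as many arcs as disks and copies of $w$ put together, which is \eqref{eqn: main}. In general we must also break ties between equal heights, and allow for disks that involve a single letter.

The proof in \cite{Chen} first changes the splitting of $H$ to bring $w$ into a special shape, as in \cite{Kly,FR}. It shows that the $n$-RF condition passes to the new vertex group, an iterated amalgam. It then simplifies the surface and applies linear programming duality, with a cost function that is checked case by case. We need none of these steps. We use only transversality and the basic properties of HNN extensions, chiefly that $A$ embeds in $H$ \cite[Chapter IV]{LS}.

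Several ingredients come from earlier work. The definitions in Section \ref{sec: adm}, the decomposition in Section \ref{sec: pieces} and the deductions in Section \ref{sec: app} follow \cite{Chen}. Orienting arcs by an order and counting changes of direction is the method of Duncan--Howie \cite{DH} and of the stackings of Louder--Wilton \cite{LW}. Its closest form to ours is due to Chen--Lodha \cite{CL}, who prove $-\chi(S)\ge\deg(S)$ in free products of orderable groups; see also \cite{GMW}. Finding torsion in a consistently oriented region goes back to Stallings \cite{Sta}, and tilted partial sums like $\lambda_i$ are familiar from the cycle lemma \cite{DM}.

The heights in \cite{CL} come from an action on the line, which is not available for a general $A$. Our contribution is the observation that the exponents alone supply suitable heights (Lemma \ref{lemma: order}), together with a count that accommodates ties and torsion (Section \ref{sec: bound}).

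\subsection{Organization of the paper}
Sections \ref{sec: adm} and \ref{sec: pieces} fix the terminology and cut the surface into pieces. Heights are introduced in Section \ref{sec: heights}, and Theorem \ref{thmA: main} is proved in Section \ref{sec: bound}. Section \ref{sec: app} recalls its consequences for one-relator quotients, and Section \ref{sec: question} poses a question.

\section{Admissible surfaces}\label{sec: adm}
Let $\iota_\pm:C\to A$ be injective homomorphisms with images $C_\pm$, let
\[
H=\langle A,t\mid t\,\iota_+(c)\,t^{-1}=\iota_-(c)\text{ for }c\in C\rangle,
\]
and let $X$ be a $K(H,1)$. Fix $w\in H$ with $p(w)=\pm1$.

\begin{definition}
Let $S$ be a compact oriented surface with a map $f:S\to X$. We call $S$ \emph{$w$-admissible} if each boundary component represents, up to conjugacy, an element of $A$ or a power $w^d$ with $d\neq0$, and each component of $S$ has a boundary component of the second kind. The components of the two kinds form the \emph{$A$-boundary} and the \emph{$w$-boundary}. A component of the $w$-boundary is \emph{positive} or \emph{negative} according to the sign of $d$, and $\deg(S)$ is the sum of the numbers $|d|$.

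We call $S$ \emph{boundary-compressible} if it contains a pair of pants bounded by two components of $\partial S$ representing $w^d$ and $w^{-d'}$, where $d,d'>0$, and by a third curve representing $w^{d'-d}$. Otherwise $S$ is \emph{boundary-incompressible}.
\end{definition}

Admissibility, degree and boundary-incompressibility do not depend on the model for $X$. They are also unchanged if $w$ is replaced by a conjugate or by its inverse.

\begin{definition}\label{def: RF}
Let $D\le A$ and $a\in A\setminus D$. Consider relations
\begin{equation}\label{eqn: relation}
a^{\epsilon_1}c_1\cdots a^{\epsilon_\ell}c_\ell=1,\qquad \ell\ge1,\quad \epsilon_j=\pm1,\quad c_j\in D,
\end{equation}
in which $c_j\ne1$ whenever $\epsilon_j\ne\epsilon_{j+1}$, with indices mod $\ell$. We say that $a$ is \emph{$n$-RF} (relatively free) rel $D$ if in every such relation at least $n$ of the $\epsilon_j$ are equal. We say that $a$ is \emph{$n$-RTF} (relatively torsion-free) rel $D$ if this holds for the relations in which all $\epsilon_j$ are equal. The pair $(A,D)$ is \emph{$n$-RF} if every $a\in A\setminus D$ is $n$-RF rel $D$.
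\end{definition}

For $n=\infty$ these conditions say that the relations in question do not exist. Inverting a relation shows that it suffices to test $n$-RTF with all $\epsilon_j=1$, as is done in \cite{Chen}.

\section{A decomposition into pieces}\label{sec: pieces}
\subsection{The loop representing $w$}
Choose based spaces $X_A=K(A,1)$ and $X_C=K(C,1)$. Form $X$ by attaching $X_C\times[-1,1]$ to $X_A$, using a based map inducing $\iota_\pm$ on $X_C\times\{\pm1\}$. The element $t$ is the loop that runs over the base point of $X_C$ from $-1$ to $1$. The subspace $Y=X_C\times\{0\}$ has two \emph{sides}, denoted $\sigma=\pm1$.

After inverting and conjugating $w$ if necessary, we have $p(w)=1$ and
\[
w=a_1t^{e_1}\cdots a_kt^{e_k},\qquad a_i\in A,\quad e_i=\pm1,
\]
with indices mod $k$. Since $\sum e_i=1$, the number $k$ is odd. Call $a_i$ a \emph{fold on side $\sigma$} if $e_{i-1}=-e_i=\sigma$. We take the word to be \emph{cyclically reduced}, meaning that no fold on side $\sigma$ lies in $C_\sigma$. This holds when $k$ is as small as possible.

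Let $\gamma$ be the loop that spells this word. It crosses $Y$ at the midpoint of each $t^{e_i}$, and these crossings divide it into paths $\gamma_1,\dots,\gamma_k$, where $\gamma_i$ passes through $a_i$. We call the initial end of $\gamma_i$ its \emph{tail} and the final end its \emph{head}. The tail is on side $e_{i-1}$ and the head is on side $-e_i$. They are on the same side exactly when $a_i$ is a fold.

\subsection{Segments, turns and polygons}
Let $f:S\to X$ be $w$-admissible. Homotope $f$ so that the $A$-boundary maps to $X_A$, each component of the $w$-boundary covers $\gamma$, and $f$ is transverse to $Y$. Let $F$ be the set of arc components of $f^{-1}(Y)$. Closed components are ignored.

The endpoints of these arcs divide the $w$-boundary into \emph{segments}. A segment has \emph{type} $i$ if it is a copy of $\gamma_i$, and its \emph{sign} is that of its boundary component. Its head and tail are those of $\gamma_i$, whatever the sign. Thus the orientation of $\partial S$ runs from tail to head on a positive segment, and from head to tail on a negative one. Every endpoint of an arc is the head of exactly one segment.

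Cut $S$ along the arcs in $F$, and call the resulting components \emph{pieces}. Each arc leaves two copies of itself, called \emph{turns}, one on each side of $Y$. Apart from the $A$-boundary, each boundary circle of a piece alternates between segments and turns; we call it a \emph{polygon}. The two segment ends joined by a turn lie on the same side of $Y$. They are two heads or two tails exactly when the two segments have opposite signs.

A turn on side $\sigma$ maps to a based loop in $Y$. Applying $\iota_\sigma$ to its class gives an element of $C_\sigma$, the \emph{label} of the turn. Suppose a polygon has segments of types $i_j$ and signs $\epsilon_j$, followed by turns with labels $c_j$. Pushing it into $X_A$, we see that it represents
\begin{equation}\label{eqn: polygon}
a_{i_1}^{\epsilon_1}c_1\cdots a_{i_\ell}^{\epsilon_\ell}c_\ell\in A.
\end{equation}

For a polygon $P$, put $\delta(P)=1$ if its piece is a disk, and $\delta(P)=0$ otherwise. If $\delta(P)=1$, then \eqref{eqn: polygon} is trivial in $H$ and hence in $A$. Every piece has a polygon in its boundary, because every component of $S$ contains an arc of $F$. In particular, the pieces other than disks have $\chi\le0$. Each cut raises $\chi$ by one, so
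\begin{equation}\label{eqn: Euler}
-\chi(S)\ge |F|-\sum_P\delta(P).
\end{equation}

Boundary-incompressibility enters only through the following lemma.

\begin{lemma}\label{lemma: label}
If $S$ is boundary-incompressible, then a turn between segments of the same type and opposite signs has nontrivial label.
\end{lemma}
\begin{proof}
The turn joins two heads or two tails. So its arc joins boundary components representing $w^d$ and $w^{-d'}$, with $d,d'>0$, at points lying over the same point of the circle parametrizing $\gamma$. Read from these points, the two components spell $u^d$ and $u^{-d'}$ for one and the same conjugate $u$ of $w$. A regular neighborhood of the two components and the arc is a pair of pants. If the label were trivial, its third boundary curve would represent $(u^du^{-d'})^{-1}$, which is conjugate to $w^{d'-d}$.
\end{proof}

\section{The height function}\label{sec: heights}
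In this section and the next we assume $k\ge3$. The \emph{height} of $\gamma_i$, and of every segment of type $i$, is
\[
\lambda_i=i-k(e_1+\dots+e_{i-1}),\qquad 1\le i\le k.
\]
Since $\sum e_i=1$, the identity
\begin{equation}\label{eqn: step}
\lambda_{i+1}-\lambda_i=1-ke_i
\end{equation}
holds for all $i$ mod $k$, including $i=k$. The heights are distinct because $\lambda_i\equiv i\pmod k$, and they have the same parity because $1-ke_i$ is even. So any two of them differ by at least $2$.

We call the types of least and greatest height the \emph{bottom} and the \emph{top}, and use the same words for their letters and segments. These two types are different. Both letters are folds: if $e_{i-1}=e_i$, then $\lambda_i$ lies strictly between $\lambda_{i-1}$ and $\lambda_{i+1}$ by \eqref{eqn: step}.

\begin{example}\label{example: special}
For the words $a_1t^{-1}b_1t\cdots a_mt^{-1}b_mt\,xt$ of \cite[Theorem 5.3]{Chen} we have $k=2m+1$. The letters $a_j$, $x$, $b_j$ have heights $2j-1$, $k$, $k+2j$ respectively. The bottom letter is $a_1$ and the top letter is $b_m$.
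\end{example}

Give the point where $\gamma_i$ meets $\gamma_{i+1}$ the height $(\lambda_i+\lambda_{i+1})/2$. This assigns a height to each endpoint of each arc in $F$.

\begin{lemma}\label{lemma: order}
Consider two segment ends joined by a turn.
\begin{enumerate}
\item If the segments have different types, then the higher segment has the higher end.
\item If they have the same type and the ends are a head and a tail, then the head is higher.
\end{enumerate}
Hence the ends have equal height exactly when the segments have the same type and opposite signs.
\end{lemma}
\begin{proof}
By \eqref{eqn: step}, an end of $\gamma_i$ on side $\sigma$ has height
\begin{equation}\label{eqn: end}
\lambda_i+\frac{\sigma k}{2}\pm\frac12,
\end{equation}
with the plus sign for the head and the minus sign for the tail. The two ends have the same $\sigma$, and distinct $\lambda_i$ differ by at least $2$.
\end{proof}

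\begin{definition}\label{def: high}
On each arc in $F$, the endpoint of greater height is called \emph{high} and the other \emph{low}. In case of a tie, Lemma \ref{lemma: order} shows that one endpoint lies on a positive boundary component and the other on a negative one. We then call the former low and the latter high.
\end{definition}

Walking around a polygon, we say that a turn \emph{ascends} if we cross it from its low end to its high end, and \emph{descends} otherwise. By Lemma \ref{lemma: order}(1), the height of the segments cannot decrease across an ascending turn and cannot increase across a descending turn.

\section{The lower bound}\label{sec: bound}
For a fold on side $\sigma$, the conditions of Definition \ref{def: RF} are understood rel $C_\sigma$.

\begin{theorem}\label{thm: letters}
Let $w=a_1t^{e_1}\cdots a_kt^{e_k}$ be cyclically reduced, with $p(w)=1$ and $k\ge3$. Suppose that every fold is $n$-RTF and that the bottom and top letters are $n$-RF. Then \eqref{eqn: main} holds for every boundary-incompressible $w$-admissible surface $S$.
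\end{theorem}

Fix such $w$ and $S$. We call a segment \emph{marked} if it satisfies both of the following:
\begin{itemize}
\item its tail is low, or it is a bottom segment;
\item its head is high, or it is a top segment.
\end{itemize}
For a polygon $P$, let $r(P)$ be the number of its marked segments, and let $h(P)$ be the number of its segments with a high head. Each arc has one high endpoint, which is the head of one segment. Therefore
\begin{equation}\label{eqn: heads}
\sum_P h(P)=|F|.
\end{equation}

\subsection{Counting along the boundary}
\begin{lemma}\label{lemma: degree}
$\sum_P r(P)\ge\deg(S)$.
\end{lemma}
\begin{proof}
Read a boundary component representing $w^d$ in the direction from tails to heads. It contains $|d|$ strings of consecutive segments that run from a bottom segment to the next top segment, and no two strings share a segment. In each string take the first segment with a high head, or the last segment if there is none. Its tail is low unless it begins the string, and its head is high unless it ends the string. So it is marked.
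\end{proof}

\subsection{Counting around a polygon}
\begin{lemma}\label{lemma: polygon}
Every polygon satisfies $h(P)\ge r(P)$. If equality holds and $\delta(P)=1$, then $h(P)\ge n$; in particular this cannot happen when $n=\infty$.
\end{lemma}
\begin{proof}
Call a segment a \emph{peak} if both its ends are high, and a \emph{valley} if both are low. These are the segments at which the turns of $P$ switch between ascending and descending, so peaks and valleys alternate around $P$. A \emph{climb} is the part of $P$ from a valley to the next peak, both included. Heights do not decrease along a climb. Hence a climb that ends at a bottom peak consists of bottom segments, and a climb that starts at a top valley consists of top segments. Call the climbs of these two kinds \emph{extreme}. No climb is of both kinds.

A segment with low tail and high head counts towards both $h(P)$ and $r(P)$. A segment with high tail and low head counts towards neither, since it cannot be both bottom and top. Thus
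\begin{align*}
h(P)-r(P)&=\#\{\text{peaks}\}-\#\{\text{bottom peaks}\}-\#\{\text{top valleys}\}\\
&=\#\{\text{climbs that are not extreme}\}\ \ge\ 0.
\end{align*}

Now suppose that $\delta(P)=1$ and that every climb is extreme. If there is no climb, then all turns ascend or all turns descend. If there is a climb, then every ascending turn lies in one, and so leaves the height unchanged. Either way the height is monotone all the way around $P$, and hence constant. So all segments of $P$ have the same type $i$, and \eqref{eqn: polygon} gives
\[
a_i^{\epsilon_1}c_1\cdots a_i^{\epsilon_\ell}c_\ell=1.
\]
By Lemma \ref{lemma: label}, $c_j\neq1$ whenever $\epsilon_j\ne\epsilon_{j+1}$. We claim that $P$ has at least $n$ segments of the same sign.
\begin{itemize}
\item Suppose only one sign occurs. Then each turn joins a head to a tail, so both ends of $\gamma_i$ are on the same side $\sigma$. Thus $a_i$ is a fold and all $c_j$ lie in $C_\sigma$. The claim follows from the $n$-RTF condition.
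\item Suppose both signs occur. By the rule for ties, a turn from a positive segment to a negative one ascends, and a turn from a negative segment to a positive one descends. So $P$ has a climb. As this climb is extreme, $a_i$ is the bottom or the top letter. It is therefore a fold on some side $\sigma$, and all $c_j$ lie in $C_\sigma$. The claim follows from the $n$-RF condition.
\end{itemize}
The heads of $n$ segments of the same sign lie on $n$ different turns. By Lemma \ref{lemma: order}(2), the high end of each of these turns is the head of a segment of $P$. Hence $h(P)\ge n$.
\end{proof}

\subsection{Proofs of the theorems}
\begin{proof}[Proof of Theorem \ref{thm: letters}]
Every polygon satisfies
\[
h(P)-\delta(P)\ge\Big(1-\frac1n\Big)r(P).
\]
Indeed, by Lemma \ref{lemma: polygon} the left side is at least $r(P)$ unless $\delta(P)=1$ and $h(P)=r(P)\ge n$. In that case it equals $r(P)-1\ge r(P)-r(P)/n$. Summing over $P$ and using \eqref{eqn: Euler}, \eqref{eqn: heads} and Lemma \ref{lemma: degree}, we obtain
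\[
-\chi(S)\ge\sum_P\big(h(P)-\delta(P)\big)\ge\Big(1-\frac1n\Big)\sum_P r(P)\ge\Big(1-\frac1n\Big)\deg(S).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA: main}]
Write a conjugate of $w^{\pm1}$ as a cyclically reduced word of exponent sum $1$. Its length $k$ is odd, and $k\neq1$ by assumption. A fold on side $\sigma$ lies in $A\setminus C_\sigma$, so it is $n$-RF and hence $n$-RTF. Theorem \ref{thm: letters} applies.
\end{proof}

\section{Applications}\label{sec: app}
For completeness we derive the principal consequences given in \cite{Chen}.

\begin{corollary}\label{cor: free}
Let $H=A\star\Z$, where $A$ has no nontrivial element of order less than $n$. Then \eqref{eqn: main} holds for every $w$ with $p(w)=\pm1$ and every boundary-incompressible $w$-admissible surface.
\end{corollary}
\begin{proof}
For trivial $D$, a relation \eqref{eqn: relation} reads $a^{\pm\ell}=1$. So $(A,\{1\})$ is $n$-RF, and Theorem \ref{thmA: main} applies unless $k=1$. If $k=1$, the head and tail of $\gamma_1$ are on different sides, so every turn joins segments of the same type and opposite signs. All labels are trivial, and Lemma \ref{lemma: label} shows that there is no such surface.
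\end{proof}

\begin{corollary}\label{cor: inject}
Let $H$, $w$ and $n$ be as in Theorem \ref{thmA: main}, Theorem \ref{thm: letters} or Corollary \ref{cor: free}. If $m\ge2$, or if $m=1$ and $n=\infty$, then $A\to H/\ncl{w^m}$ is injective.
\end{corollary}
\begin{proof}
Otherwise there is a sphere with $q+1$ holes, mapped to $X$, such that one boundary component represents a nontrivial element of $A$ and each of the others represents $w^{\pm m}$. Choose it with $q$ minimal. Then $q\ge1$, since $A$ embeds in $H$. The surface is boundary-incompressible: a compressing pair of pants would have null-homotopic third boundary curve, and replacing it by a disk would lower $q$ by $2$. So \eqref{eqn: main} gives $q-1\ge(1-1/n)mq\ge q$, which is absurd.
\end{proof}

For $H=A\star\Z$, the case $n=\infty$, $m=1$ is Klyachko's theorem \cite{Kly}, and the case $n=2$, $m\ge2$ is due to Klyachko--Lurye \cite{KL}. A pair $(A,D)$ is $2$-RF exactly when $aca^{-1}c'\ne1$ for all $a\notin D$ and all nontrivial $c,c'\in D$, that is, when $D$ is malnormal. So Corollary \ref{cor: inject} also contains Chen's theorem on HNN extensions over malnormal subgroups \cite[Theorem 6.11]{Chen}.

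\section{A question}\label{sec: question}
Chen asks whether Corollary \ref{cor: free} holds whenever $p(w)\neq0$, and suggests looking first for a proof that avoids words of a special shape \cite[Section 7]{Chen}. The proof above is of this kind, but it does not answer his question. If $p(w)=d\ge2$, the steps $d-ke_i$ still define heights. However, the term $\pm\frac12$ in \eqref{eqn: end} becomes $\pm\frac d2$, and the proof of Lemma \ref{lemma: order} breaks down.

\begin{question}
For which cyclic sequences $(e_1,\dots,e_k)$ can one choose heights for the paths $\gamma_i$ and their endpoints so that Lemma \ref{lemma: order} holds?
\end{question}

\end{document}
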